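# Continuous quantum measurements of a particle in an anharmonic Paul trap.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time form of the propagator of a particle whose position is continuously measured, with strength $k$, in a Paul trap with a confining polynomial anharmonicity of degree $2\ell\ge4$. Both the propagator and the probabilities of the outputs are governed by

$$\gamma=\sqrt{\frac{\ell-1}{\ell+1}\,\frac{\hbar k}{m}}.$$

For every initial state, the state conditioned on the output becomes pure at an exponential rate of at least $\gamma$, and its position variance has time average $\gamma/2k$. The prefactor of the output probability is therefore $e^{-\gamma T+o(T)}$. The constant $\gamma$ does not depend on the trap voltages, the driving frequency or the size of the anharmonicity.

## 1. Introduction.

A single ion can be held in a Paul trap [1] and observed for a long time. A theory of continuous measurement must then say how probable each output is, and in which state that output leaves the ion.

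In the Restricted Path-Integral Formalism [2] an output $a(t)$ is assigned the propagator

$$U_{[a]}=\int d[x]\,\exp\Big\{\frac i\hbar S[x]-k\int_0^T[x(t)-a(t)]^2dt\Big\},\tag{1}$$

where $S$ is the action. Camacho and Camacho-Galván [3] applied (1), with $k=2/(T\Delta a^2)$, to the ideal quadrupole trap. They obtained the propagator and the output probabilities from a Mathieu series truncated after two terms.

Quadratic potentials are by now well understood. Their Gaussian solutions are known exactly [4, 5]. The approach of other states to these solutions was established in [6, 7, 8] for the free particle and the oscillator. For anharmonic potentials there are numerical studies [9, 10], and approximations that treat the potential as quadratic across the wave packet [6, 11, 12]. General theorems on purification and its exponential rate hold in finite dimension [13, 14, 15], but their criterion can fail in infinite dimension [16].

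An anharmonic trap raises two difficulties:

(i) The measurement heats the particle. There is no stationary state, and an anharmonicity of any size eventually dominates the motion.

(ii) The curvature of the potential is unbounded, and the initial state may be spread over many orbits with different frequencies.

In this work we overcome both, for every confining polynomial of degree at least four and every initial state. We keep the radio-frequency drive and assume nothing about the measurement strength. One unit of time suffices to localize any state near a classical orbit. At high energy, the position along this orbit then behaves as the coordinate of a monitored free particle, with a mass fixed by the dependence of the frequency on the energy. To our knowledge the resulting long-time law is new.

## 2. Propagator of a particle in an anharmonic Paul trap.

We consider one axis of the trap and set $\hbar=m=1$. The Hamiltonian is

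$$H(t)=H_0+W(x,t),\qquad H_0=\tfrac12p^2+\Phi(x).\tag{2}$$

Here $\Phi$ is a real polynomial with leading term $gx^{2\ell}$, where $g>0$ and $\ell\ge2$. The term $W$ is a real polynomial in $x$ of degree at most $\ell$, whose coefficients are $C^1$ in $t$ and bounded together with their derivatives. The Paul trap has $W=\frac12(U-V\cos\Omega t)x^2$, with arbitrary $U,V,\Omega$.

Put $dY=2\sqrt k\,a\,dt$ and $K_T=\exp(k\int_0^Ta^2dt)\,U_{[a]}$. Then (1) is the Stratonovich form of Belavkin's linear equation [17],

$$dK_t\psi=\big(-iH-\tfrac k2x^2\big)K_t\psi\,dt+\sqrt k\,xK_t\psi\,dY.\tag{3}$$

We take (3) as the definition of the propagator, with $Y$ a Wiener process under a reference law $\mathbb P_0$. For an initial state $\rho$, the output law $\mathbb P_\rho$ has density $Z_t={\rm Tr}\,K_t\rho K_t^*$ up to time $t$. The conditional state is $\rho_t=K_t\rho K_t^*/Z_t$. Brackets, variances and symmetrized covariances refer to $\rho_t$. Impurity is measured by

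$$\Delta(\sigma)=\big[({\rm Tr}\,\sigma)^2-{\rm Tr}\,\sigma^2\big]^{1/2}.$$

**Theorem.** *Let $k>0$ and $\gamma=\sqrt{k(\ell-1)/(\ell+1)}$. The following hold for every initial state $\rho$.*

*(i) $\mathbb P_\rho$-almost surely, $\Delta(\rho_t)\le e^{-\gamma t+o(t)}$. For a pure initial state $\psi$ and any vector $\psi'$, $\mathbb P_\psi$-almost surely,*

$${\rm dist}(K_t\psi',\mathbb C K_t\psi)\le e^{-\gamma t+o(t)}\|K_t\psi\|.\tag{4}$$

*If the support of a state $\rho'$ contains that of $\rho$, then $\|\rho_t-\rho'_t\|_1\le e^{-\gamma t+o(t)}$, $\mathbb P_\rho$-almost surely.*

*(ii) For $t\ge1$ and $j\ge1$ we have $\mathbb E_\rho({\rm Var}_t\,x)^j\le C_j$, with $C_j$ independent of $\rho$ and $t$. Moreover,*

$$\frac1T\int_1^T{\rm Var}_t\,x\,dt\to\frac\gamma{2k}\ \text{ almost surely},\qquad\int_t^{t+1}{\rm Var}_s\,x\,ds\to\frac\gamma{2k}\ \text{ in }L^1.\tag{5}$$

We prove (i) in this section and (ii) in the next. All estimates are uniform in the starting time, which we often shift to zero.

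**Classical orbits.** For large energy $h=\frac12p^2+\Phi$, define $A$ by $h=gA^{2\ell}$. Let $\theta$ be the angle variable, measured from the right turning point, and $\omega(A)$ the frequency. Put

$$\zeta=\sqrt{A^2-1}\,e^{i\theta},\qquad P=\sqrt{2g}\,A^\ell.$$

Extend $(x,p)\mapsto\zeta$ to a diffeomorphism of the plane onto $\mathbb C$, with $A=(1+|\zeta|^2)^{1/2}$ everywhere. Extend $\omega$ smoothly to $A\ge1$. Outside a compact set we have $h=P^2/2$, and the orbit through $\zeta=z$ is $z(s)=e^{i\omega(z)s}z$. We write $x=X(\zeta)$.

After the scaling $x\to x/A$, $p\to p/A^\ell$, the Hamiltonian depends polynomially on $1/A$. Hence $x/A$, $p/A^\ell$ and $\omega/A^{\ell-1}$ are smooth functions of $(1/A,\theta)$ up to $1/A=0$. This and the virial theorem give

$$\frac{P\omega'}{\omega P'}=\nu+O(1/A),\qquad k\,\overline{p^2/P^2}=\kappa+O(1/A),\qquad\nu=\frac{\ell-1}\ell,\quad\kappa=\frac{k\ell}{\ell+1}.\tag{6}$$

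The bar is the average over an orbit, and primes denote $d/dA$. Put $\beta=\sqrt{\kappa/\nu}$, so that $\gamma=\nu\beta$ and $\kappa=\gamma\beta$.

**Operators.** Let $S^n$ be the class of symbols with $|\partial_x^i\partial_p^jb|\le C_{ij}A^{n-i-\ell j}$. By the scaling above, this is equivalent to $|\partial_\zeta^\alpha b|\le C_\alpha A^{n-|\alpha|}$. Write $\hat b$ or ${\rm Op}(b)$ for the Weyl quantization, and $\Psi^n$ for the resulting operators.

We use the following facts from the Helffer–Robert calculus [18], recalled in [19, Section 4.1]. For $b\in S^n$ and $c\in S^{n'}$, with $\{b,c\}=b_pc_x-b_xc_p$,

$$\hat b\hat c-{\rm Op}\big(bc+\tfrac1{2i}\{b,c\}\big)\in\Psi^{n+n'-2(\ell+1)},\qquad i[\hat b,\hat c]-{\rm Op}\{b,c\}\in\Psi^{n+n'-3(\ell+1)}.\tag{7}$$

Operators in $\Psi^0$ are bounded, and all these bounds depend on finitely many seminorms. Real symbols of order at most $\ell+1$ give self-adjoint operators whose unitary groups preserve the Schwartz space. Finally, the eigenvalues $E_j$ of $H_0$ are simple, and their asymptotic expansion [20] gives

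$$E_{j+1}-E_j=(1+o(1))\,\omega|_{h=E_j}.\tag{8}$$

Define

$$\mathcal LF=\partial_tF+i[H,F]-\tfrac k2[x,[x,F]].$$

By [21, Section 2], equation (3) has a unique solution with $\mathbb E_0\|NK_t\psi\|^2$ locally bounded, and $\|K_t\psi\|^2$ is a martingale, provided that a positive operator $N$ dominates the coefficients, $\psi\in D(N)$, and $\mathcal L(N^2)\le C(1+N^2)$ on a core. By (7), every power of $H_0+{\rm const}$ is such an $N$. So $K_t$ preserves the Schwartz space and extends to an isometry into $L^2(\mathbb P_0;L^2(\mathbb R))$.

For Schwartz states and symmetric $F\in\Psi^n$, the formulas of Itô and Girsanov give

$$dY=2\sqrt k\langle x\rangle dt+dI,\qquad d\langle F\rangle=\langle\mathcal LF\rangle dt+2\sqrt k\,{\rm Cov}(x,F)\,dI,\tag{9}$$

where $I$ is a $\mathbb P_\rho$-Wiener process. We shall also use

$$\mathcal L(FF')=(\mathcal LF)F'+F\mathcal LF'-k[x,F][x,F'].\tag{10}$$

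To measure localization, let $Q_1+iQ_2=\hat\zeta$, with $Q_1,Q_2$ symmetric, and $Q_3=\hat P$. Put

$$\iota(z)=({\rm Re}\,z,{\rm Im}\,z,P(z)),\qquad d(z,w)=|\iota(z)-\iota(w)|.$$

For $y\in\mathbb R^3$ let $D_i=Q_i-y_i$. A *word* is a product of the $D_i$. Define

$$\|\varphi\|_{y,n}^2=\sum_F\|F\varphi\|^2,\qquad M_n(\rho,y)=\sum_F{\rm Tr}\,F\rho F^*,$$

the sums running over words of length $0,\dots,n$. Let $\mathcal A_n(y)$ consist of sums of such words, each multiplied on the left by an operator in $\Psi^0$ whose seminorms are bounded uniformly in all parameters. When $y=\iota(z)$ we write $z$ for $y$.

By (7), the commutators of $x$ and the $Q_i$ with one another, and with $\Psi^0$, lie in $\Psi^0$. Hence $\mathcal A_n^*=\mathcal A_n$ and $\mathcal A_n\mathcal A_{n'}\subset\mathcal A_{n+n'}$. It also follows that

$$\|\varphi\|_{y',n}\le C(1+|y-y'|)^n\|\varphi\|_{y,n},\qquad\|\varphi\|_{y,n}^2\le C\|\varphi\|\,\|\varphi\|_{y,2n}.\tag{11}$$

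We write $F\approx F'$ if $F-F'\in A(z)^{-1}\mathcal A_n(z)$ for some fixed $n$.

**Lemma 1.** *(a) If $b\in S^{-1}$, then $\hat b\approx0$. If $b\in S^0$, then $\hat b\approx b(z)$. If $b\in S^1$, then $\hat b-b(z)$ is an element of $\mathcal A_1(z)$ involving only $D_1,D_2$, and $\hat b\approx b(z)+\nabla b(z)\cdot(D_1,D_2)$.*

*(b) There are symbols $\mu_z,\tilde\mu_z$, bounded in $S^0$ uniformly in $z$, such that*

$$(\omega-\omega(z))\,\zeta=\mu_z\,(P-P(z)),\qquad A-A(z)=A(z)^{-1}\tilde\mu_z\,(P-P(z)).$$

*Proof.* Write $b-b(z)=\sum_{i=1,2}b_i\,(\zeta_i-z_i)$. For $|\zeta-z|\le A(z)/2$ use the integral form of Taylor's remainder. For $|\zeta-z|\ge A(z)/4$ use $b_i=(b-b(z))(\zeta_i-z_i)/|\zeta-z|^2$. Join the two by a cutoff on the scale $A(z)$.

In the first region $A$ is comparable to $A(z)$, and in the second $|\zeta-z|\ge c\max(A,A(z))$. So $b_i$ is bounded in $S^0$ if $b\in S^1$, and $A(z)b_i$ is bounded in $S^0$ if $b\in S^0$. Quantization by (7) gives the second claim of (a) and the first half of the third. The identity $A(z)b=Ab-(A-A(z))b$ then gives the first claim. The expansion for $b\in S^1$ follows from $\hat b_i\approx b_i(z)=\partial_ib(z)$.

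For (b), divide $\omega-\omega(z)$ and $A-A(z)$ by $P-P(z)$. The $j$-th derivatives in $A$ of both quotients are $O(A^{-j}/\max(A,A(z)))$, because $\ell\ge2$. To see this, use the integral form of a divided difference when $A$ and $A(z)$ are comparable, and differentiate directly otherwise. ∎

In particular, (b) gives $d(z(1),w(1))\le C\,d(z,w)$.

**Lemma 2.** *For Schwartz $\varphi$, $\ \mathbb E_0\|K_s\varphi\|^2_{z(s),n}\le C_ne^{C_ns}\|\varphi\|^2_{z,n}$.*

*Proof.* Put

$$D_+=e^{-i\omega(z)s}\hat\zeta-z,\qquad u={\rm Op}(P+W/P)-P(z).$$

Since $W/P\in S^0$, words in $D_+,D_+^*,u$ define a norm equivalent to $\|\cdot\|_{z(s),n}$. At large energy $\{W,P\}+\{h,W/P\}=0$. Therefore (7) and Lemma 1(b) give, modulo $\Psi^{-1}$,

$$\mathcal LD_+=e^{-i\omega(z)s}\big(i\hat\mu_zD_3+{\rm Op}\{W,\zeta\}\big),\qquad\mathcal Lu={\rm Op}(\partial_tW/P).\tag{12}$$

Both $\{W,\zeta\}$ and $\partial_tW/P$ lie in $S^0$, so the right sides lie in $\mathcal A_1(z(s))$. By (10), if $F$ is a word of length at most $n$ in $D_+,D_+^*,u$, then $\mathcal LF$ and $[x,F]$ lie in $\mathcal A_n(z(s))$. Apply (10) to $F^*F$, sum over $F$, and use Gronwall's inequality. ∎

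**Localization of an arbitrary state.** We fit a classical orbit to the output by least squares, and then remove the assumption that the initial state is a wave packet.

**Lemma 3.** *There is a point $z_*\in\mathbb C$, depending only on the output on $[0,1]$, such that for every state $\rho$ and every $n$,*

$$\mathbb E_\rho M_n(\rho_1,z_*(1))\le C_n.$$

*Proof. Step 1: different orbits give different signals.* Let $S_z(s)=2\sqrt k\,X(z(s))$, regarded as an element of $L^2[0,1]$. We claim that

$$\|S_z-S_w\|\ge c\,d(z,w)^{1/\ell}-C.\tag{13}$$

Assume $|z|\ge|w|$ and write $A=A(z)$, so that $d(z,w)\le CA^\ell$. We may take $A$ large. If $|w|/|z|$ is below a small constant, then $\|S_z\|-\|S_w\|\ge cA$, and (13) follows.

Otherwise both curves are true orbits of comparable amplitude. Their difference $\eta(s)=X(z(s))-X(w(s))$ satisfies $|\ddot\eta|\le CA^{2\ell-2}|\eta|$. Interpolation gives $\|\dot\eta\|\le CA^{\ell-1}\|\eta\|$. On this annulus $\zeta$ is Lipschitz in $(x,p/A^{\ell-1})$, so $\|z(\cdot)-w(\cdot)\|\le C\|\eta\|$.

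Let $\phi\in[-\pi,\pi]$ be the angle between $z$ and $w$, and let $\delta=\omega(z)-\omega(w)$. Direct integration gives

$$\|z(\cdot)-w(\cdot)\|^2\ge(|z|-|w|)^2+cA^2\min(1,\phi^2+\delta^2).$$

By (6), $A|\delta|\ge c|P(z)-P(w)|$. Hence $\|\eta\|\ge c\min(A,d(z,w))$, which proves (13).

*Step 2: the fit for a wave packet.* Let $\mathcal N$ be a maximal 1-separated subset of $(\mathbb C,d)$. A ball of radius $r$ contains at most $C(1+r)^3$ of its points. Let $z_*$ be the first point of $\mathcal N$, in a fixed enumeration, that maximizes

$$\int_0^1S_w\,dY-\tfrac12\|S_w\|^2.$$

Put $z_*=0$ if there is none.

Take a Schwartz unit vector $\varphi$, a point $z$, and $w\in\mathcal N$ with $d(z,w)\le1$. Under $\mathbb P_\varphi$ we have $dY=(S_w+e)\,ds+dI$, where $e=2\sqrt k\,(\langle x\rangle_s-X(w(s)))$. Jensen's inequality and Lemmas 1 and 2 give $\mathbb E_\varphi\|e\|^{2j}\le C\|\varphi\|_{z,j}^2$.

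If $w'$ scores at least as high as $w$, then $\|S_{w'}-S_w\|\le2\|e\|+2N_{w'}$, where $N_{w'}$ is a standard normal variable. By (13) and a union bound, for large $r$ the probability that this happens for some $w'$ with $d(w,w')\ge r$ is at most

$$\mathbb P_\varphi(\|e\|\ge cr^{1/\ell})+C\exp(-cr^{2/\ell}).$$

So the maximum exists almost surely, and every moment of $d(z,z_*)$ is bounded by $C\|\varphi\|^2_{z,j}$ for some $j$. Combine this with (11), Lemma 2 and the Cauchy–Schwarz inequality. For each $n$ there is then an $n'$ such that

$$\mathbb E_0\big[(1+d(z,z_*))^4\|K_1\varphi\|^2_{z_*(1),n}\big]\le C\|\varphi\|^2_{z,n'}.\tag{14}$$

By homogeneity, (14) holds without normalizing $\varphi$.

*Step 3: decomposition into wave packets.* Choose a real $\chi\in C_c^\infty$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. For $y\in\mathbb Z^3$ put $\Gamma_y=\chi(D_1)\chi(D_2)\chi(D_3)$. Then $\sum_y\Gamma_y\Gamma_y^*=1$.

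The commutator of $Q_i$ with a word is a sum of bounded operators times shorter words in the same letters. By induction, $e^{isQ_i}$ has norm $O((1+|s|)^n)$ for the norm built from words of length at most $n$ in any subset of the $D_j$. By Fourier inversion, each $D_i^j\chi(D_i)$ is bounded in these norms, uniformly in $y$. Now order a word so that its factors $D_1$ act first, then $D_2$, then $D_3$, and absorb them successively into the three cutoffs. This gives

$$\|\Gamma_y\varphi\|_{y,n}\le C_n\|\varphi\|.$$

By (7), $Q_3$ is bounded below, so $\Gamma_y\ne0$ requires $y_3\ge-C$. For such $y$ put $z=y_1+iy_2$. Let $z_y$ have the same argument as $z$, with $P(z_y)=\max(y_3,P(0))$, and put $\delta_y=1+|y-\iota(z_y)|$.

By Lemma 1, both $\hat A-A(z)$ and $\hat A-A(z_y)$ lie in $\mathcal A_1(y)$. So does their difference, which is a number. As $\delta_y\le C+|A(z)-A(z_y)|$, we obtain $\delta_y\|\varphi\|_{y,n}\le C\|\varphi\|_{y,n+1}$. Together with (11), this yields

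$$\delta_y^2\,\|\Gamma_y\varphi\|_{z_y,n}\le C_n\|\varphi\|.\tag{15}$$

Write $\psi=\sum_y\varphi_y$ with $\varphi_y=\Gamma_y\Gamma_y^*\psi$. For every $w$,

$$\sum_y\delta_y^{-4}(1+d(z_y,w))^{-4}\le\sum_y(1+|y-\iota(w)|)^{-4}\le C.$$

Apply the Cauchy–Schwarz inequality for each output separately, with $w=z_*$, and then use (14) and (15):

$$\mathbb E_0\|K_1\psi\|^2_{z_*(1),n}\le C\sum_y\delta_y^4\|\varphi_y\|^2_{z_y,n'}\le C\sum_y\|\Gamma_y^*\psi\|^2=C\|\psi\|^2.$$

This is first obtained for finite sums, and passes to the limit by Fatou's lemma. Mixed states follow by linearity. ∎

**The effective free particle.** Let $A=A(z)$ be large and put $\varepsilon=\omega(z)/P(z)$, which is of order $1/A$. Define symmetric operators $r,v,q$ and a function $f$ by

$$\frac{\overline{z(s)}}{|z|}\,\hat\zeta-|z|=r+iv,\qquad q=\frac v{\varepsilon|z|},\qquad f(s)=\frac{p(z(s))}{P(z)}.$$

In what follows, $\approx$ is taken at the moving point $z(s)$. Applying both parts of Lemma 1 to the symbol $A$ shows that $r\approx0$. Next use $\partial_\theta X=p/\omega$ and $\mu_z(z(s))=z(s)\,\omega'/P'$. Lemma 1, (6), (7) and (12) then give

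$$\begin{gathered}\mathcal Lq\approx\nu u+c_1(s),\qquad\mathcal Lu\approx c_2(s),\qquad i[u,q]\approx1,\\ x\approx X(z(s))+fq,\qquad i[x,u]\approx-f,\qquad i[x,q]\approx0,\end{gathered}\tag{16}$$

where $c_1,c_2$ are bounded real numbers. These are the relations of a particle of mass $1/\nu$, subject to uniform drifts, whose coordinate $q$ is measured with strength $kf^2$.

As Halliwell and Zoupas [6] did for quadratic potentials, we follow the variance of an annihilation operator:

$$G=u-\beta(1+i)q,\qquad\Lambda=\big\langle(G-\langle G\rangle)^*(G-\langle G\rangle)\big\rangle.$$

**Lemma 4.** *There is an $n$ with the following property. Let the initial state have all its moments $M_j$ finite, and put $M=M_n(\rho,z)$. Then for $0\le s\le\tau+1$,*

$$\mathbb E_\rho\Lambda(s)\le M\big(Ce^{-2\gamma s}+C_\tau/A\big),\tag{17}$$

*and*

$$\mathbb E_\rho\Big|\int_\tau^{\tau+1}{\rm Var}_s\,x\,ds-\frac\gamma{2k}\Big|\le M\big(Ce^{-\gamma\tau}+C_\tau A^{-1/2}\big).\tag{18}$$

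*The constant $C$ does not depend on $\tau$.*

*Proof.* Call a term *small* if the mean of its modulus is at most $C_\tau M/A$. For $F\in\mathcal A_j(z(s))$ we have $|\langle F\rangle|^{2i}\le\langle(F^*F)^i\rangle$. By Lemma 2, any fixed product of such brackets therefore has mean modulus at most $C_\tau M$, if $n$ is large enough. In particular, the errors in (16) produce only small terms below.

By (9) and (10), the drift of ${\rm Cov}(F,F')$ is

$${\rm Cov}(\mathcal LF,F')+{\rm Cov}(F,\mathcal LF')-k\,{\rm Re}\langle[x,F][x,F']\rangle-4k\,{\rm Cov}(x,F)\,{\rm Cov}(x,F').$$

Put $a_1={\rm Var}\,q$, $a_2={\rm Cov}(q,u)$ and $a_3={\rm Var}\,u$. Up to small terms, their drifts are respectively

$$2\nu a_2-4kf^2a_1^2,\qquad\nu a_3-4kf^2a_1a_2,\qquad kf^2(1-4a_2^2).$$

Their drift and diffusion coefficients are polynomials in brackets of the above kind, so the stochastic integrals have mean zero.

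Up to a small term, $\Lambda$ equals $\Lambda_0=a_3-2\beta a_2+2\beta^2a_1-\beta$. Using $\gamma=\nu\beta$ and $\kappa=\gamma\beta$, we find that the drift of $\Lambda_0$ is, again up to a small term,

$$-2\gamma\Lambda_0-\kappa\big[(2\beta a_1-1)^2+4(a_2-\beta a_1)^2\big]+(kf^2-\kappa)\,\Xi,\tag{19}$$

where $\Xi=1-4(a_2-\beta a_1)^2-4\beta^2a_1^2$.

By Itô's formula, $\mathbb E_\rho\Xi$ and its time derivative are bounded by $C_\tau M$. The function $f$ is deterministic and has period $2\pi/\omega(z)=O(1/A)$. By (6), the primitive of $kf^2-\kappa$ is therefore $O((1+\tau)/A)$. Multiply (19) by $e^{2\gamma s}$, take the mean, drop the squares, and integrate the last term by parts. Since $\Lambda(0)\le CM$, this proves (17).

The imaginary part of $\langle(q-\langle q\rangle)(G-\langle G\rangle)\rangle$ is $\frac12(1-2\beta a_1)$, up to a small term. Its modulus is at most $\sqrt{a_1\Lambda}$. Since $2\beta a_1\le1+|1-2\beta a_1|$, it follows that

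$$|1-2\beta a_1|\le C(\Lambda+\sqrt\Lambda)+\text{a small term}.$$

Finally, ${\rm Var}\,x=f^2a_1$ up to a small term, and $\int_\tau^{\tau+1}f^2ds=\kappa/k+O(1/A)$. As $\kappa/(2\beta k)=\gamma/2k$, we obtain (18). ∎

A small $\Lambda$ implies near purity only if the pair $q,u$ accounts for all the degrees of freedom. This is where (8) is needed.

**Lemma 5.** *Let $G$ be formed at the point $z$. For some fixed $n$, uniformly over states with finite moments,*

$$\Delta(\rho)^2\le2\Lambda/\beta+o(1)\,M_n(\rho,z)\qquad\text{as }A=A(z)\to\infty.$$

*Proof.* Put $\tilde u=(H_0-\frac12P(z)^2)/P(z)$ and $T=\bar z\hat\zeta/|z|^2$. By (7), $Q_3^2-2H_0$ is bounded, so $\tilde u\approx D_3$. Since $r\approx0$, we have

$$G\approx\tilde u-\beta(1+i)\frac{T-1}{i\varepsilon}+{\rm const},\tag{20}$$

with a bounded constant.

Consider the eigenvectors $e_j$ of $H_0$ in the window $|\tilde u|\le L=A^{1/4}$. By (8), there are $O(LA)$ of them. The corresponding eigenvalues of $\tilde u$ are $\varepsilon(j-j_0)(1+o(1))+O(\varepsilon)$, for a suitable $j_0$. Also $\|D_3e_j\|\le CL$, because $(Q_3+P(z))D_3-2P(z)\tilde u$ is bounded. Lemma 1(b) and (7) now give

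$$\|(H_0-E_j-\omega(z))\hat\zeta e_j\|\le CL,\qquad\|\hat\zeta e_j\|=|z|+O(L/A).$$

By (8), every eigenvalue other than $E_{j+1}$ lies at distance at least $\omega(z)/2\ge cA$ from $E_j+\omega(z)$. Choosing the phases of the $e_j$ successively, we get

$$\|Te_j-e_{j+1}\|/\varepsilon\le CL/A.$$

On the whole window, $T/\varepsilon$ thus differs from $1/\varepsilon$ times the shift by an operator of norm at most $C(L/A)\sqrt{LA}=CA^{-1/8}$.

Below, an *error* is a quantity $o(1)(1+|\alpha|)\|\psi\|_{z,n}$, where $\alpha$ is any complex number. The part of $\psi=\sum\psi_je_j$ outside the window has norm at most $L^{-i}\|\tilde u^i\psi\|$ for every $i$. Moreover, the right side of (20) is bounded by $CA(1+|\tilde u|)$. Discarding that part of $\psi$ therefore causes only an error.

Represent the remaining part by

$$\tilde\psi(\xi)=(\varepsilon/2\pi)^{1/2}\sum_j\psi_je^{i\varepsilon(j-j_0)\xi},\qquad|\xi|\le\pi/\varepsilon.$$

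Up to errors, $\tilde u$ becomes $-i\partial_\xi$ and $(T-1)/i\varepsilon$ becomes $(e^{i\varepsilon\xi}-1)/i\varepsilon$. The latter has modulus at least $2|\xi|/\pi$, so $\|\xi\tilde\psi\|\le C\|\psi\|_{z,n}$.

Multiply $\tilde\psi$ by a smooth cutoff on the scale $|\xi|\sim\varepsilon^{-1/3}$, and call the result $J\psi\in L^2(\mathbb R)$. The map $J$ is a contraction, and $\|J\psi\|^2\ge\|\psi\|^2-o(1)\|\psi\|_{z,n}^2$. On the support of the cutoff, $(e^{i\varepsilon\xi}-1)/i\varepsilon=\xi+O(\varepsilon^{1/3})$. Put $G_0=-i\partial_\xi-\beta(1+i)\xi$, and let $\alpha'$ be $\alpha$ minus the constant in (20). We have shown that

$$\|(G_0-\alpha')J\psi\|\le\|(G-\alpha)\psi\|+\text{an error}.$$

Now $[G_0,G_0^*]=2\beta$, and the kernel of $G_0-\alpha'$ is spanned by one normalized Gaussian $\phi_0$. Hence

$$\|(G_0-\alpha')J\psi\|^2\ge2\beta\big(\|J\psi\|^2-|\langle\phi_0,J\psi\rangle|^2\big).$$

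Take $\alpha=\langle G\rangle$ and average over the eigenvectors of $\rho$. The factor $1+|\alpha|^2$ is absorbed by increasing $n$, using Jensen's inequality. The largest eigenvalue $\lambda$ of $\rho$ then satisfies $2\beta(1-\lambda)\le2\Lambda+o(1)M_n$. Since $\Delta(\rho)^2\le2(1-\lambda)$, the lemma follows. ∎

**Heating.** Fix $R$. Let $\mathcal B_t$ be the event that the point $z_*$ fitted on $[t,t+1]$ has $|z_*|\le R$. Let $\pi_t$ be its probability conditional on the output up to time $t$.

**Lemma 6.** *We have $\mathbb P_\rho(\mathcal B_t)\to0$ as $t\to\infty$. Almost surely, $N^{-1}\sum_{j<N}\pi_j\to0$.*

*Proof.* Let $\bar\rho_s=\mathbb E_\rho\rho_s$, and let $\Pi$ project on the energies of $H_0$ below a large number $E$. By Lemmas 2 and 3, the mean energy on the event $\mathcal B_t$ is at most $C_R$ throughout $[t+1,t+2]$. Hence

$$\mathbb P_\rho(\mathcal B_t)\le\frac{C_R}E+\int_{t+1}^{t+2}{\rm Tr}\,\Pi\bar\rho_s\,ds.\tag{21}$$

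For Schwartz states, $\frac d{ds}{\rm Tr}\,\bar\rho_s^2=-k\|[x,\bar\rho_s]\|_{HS}^2$. Thus $\int_0^\infty\|[x,\bar\rho_s]\|_{HS}^2ds\le1/k$.

Given $\delta>0$, remove from the kernel $\Pi(x,x')$ a strip about the diagonal with Hilbert–Schmidt norm at most $\delta$. What remains is $x-x'$ times a square-integrable kernel. Therefore

$${\rm Tr}\,\Pi\bar\rho_s\le\delta+C_{\delta,E}\|[x,\bar\rho_s]\|_{HS}.$$

The right side of (21) is continuous in $\rho$ in trace norm, uniformly in $t$. So $\mathbb P_\rho(\mathcal B_t)\to0$ for every $\rho$. Moreover, the average of $\mathbb P_\rho(\mathcal B_j)$ over the first $N$ integers is at most a number $\delta_N\to0$, independent of the initial state and time.

Apply this last bound conditionally on successive blocks of length $N$. The strong law for bounded martingale differences shows that the upper limit of the averages of $\pi_j$ is almost surely at most $\delta_N$. Let $N\to\infty$. ∎

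**Proof of part (i).** We contract $\Delta$ over blocks of time, as is done with exterior squares in finite dimension in [14]. Fix an integer $\tau$, and let $K$ be the propagator over $[t,t+\tau+1]$. By Lemmas 3, 4 and 5, we can choose $R=R(\tau)$ so that every state $\sigma$ at time $t$ satisfies

$$\mathbb E_0\big[\Delta(K\sigma K^*)\,1_{\mathcal B_t^c}\big]\le Ce^{-\gamma\tau}.\tag{22}$$

Write the state at time $t$ as $\rho=\lambda|\psi\rangle\langle\psi|+(1-\lambda)\sigma$, where $\lambda$ is its largest eigenvalue and $\sigma$ is a state orthogonal to $\psi$. Then $1-\lambda\le\Delta(\rho)^2$. Because $K|\psi\rangle\langle\psi|K^*$ has rank at most one, expanding the squares gives

$$\Delta(K\rho K^*)^2\le(1-\lambda)\,\Delta\big(K(|\psi\rangle\langle\psi|+\sigma)K^*\big)^2,\tag{23}$$

$$\Delta(K\rho K^*)^2\le2(1-\lambda)\,{\rm Tr}(K\sigma K^*)\,{\rm Tr}(K\rho K^*).\tag{24}$$

Outside $\mathcal B_t$ use (22) and (23). On $\mathcal B_t$ use (24) and the Cauchy–Schwarz inequality. With $\vartheta=2Ce^{-\gamma\tau}$, the result is

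$$\mathbb E\big[\Delta(\rho_{t+\tau+1})\mid\text{output up to }t\big]\le\big(\vartheta+\sqrt{2\pi_t}\big)\,\Delta(\rho_t).$$

Put $t_j=j(\tau+1)$. Then $\Delta(\rho_{t_N})/\prod_{j<N}(\vartheta+\sqrt{2\pi_{t_j}})$ is a nonnegative supermartingale, and so is almost surely bounded. By Lemma 6,

$$\limsup_N t_N^{-1}\log\Delta(\rho_{t_N})\le\frac{\log\vartheta}{\tau+1}.$$

Inequality (24) also holds at intermediate times, and ${\rm Tr}(K\sigma K^*)/{\rm Tr}(K\rho K^*)$ is a nonnegative $\mathbb P_\rho$-supermartingale. By the maximal inequality,

$$\mathbb P_\rho\Big(\sup_{s\ge t_N}\Delta(\rho_s)^2>2N^2\Delta(\rho_{t_N})^2\Big)\le N^{-2}.$$

The Borel–Cantelli lemma extends the bound to all times. Letting $\tau\to\infty$ proves the first assertion.

For the other two, apply it to $\sigma=\frac12(\rho+\rho')$, noting that $\mathbb P_\rho\le2\mathbb P_\sigma$. The ratio $Z'_t/Z_t$ is a nonnegative $\mathbb P_\rho$-supermartingale, hence almost surely bounded. For pure states $\psi,\psi'$,

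$$\frac{{\rm dist}(K_t\psi',\mathbb CK_t\psi)}{\|K_t\psi\|}=\frac{1+Z_t'/Z_t}{\sqrt2}\,\Delta(\sigma_t),$$

which gives (4).

Under the support condition, $\rho$ is a trace-norm limit of states dominated by multiples of $\rho'$. Hence $\mathbb P_\rho\ll\mathbb P_{\rho'}$, and $Z_t/Z'_t$ is also bounded $\mathbb P_\rho$-almost surely. The last assertion follows from

$$\Delta(\sigma_t)^2\ge\frac{2Z_tZ_t'}{(Z_t+Z'_t)^2}\,(1-{\rm Tr}\,\rho_t\rho'_t),\qquad\|\rho_t-\rho'_t\|_1^2\le4(1-{\rm Tr}\,\rho_t\rho_t').\qquad∎$$

## 3. Probabilities and conclusions.

The probability density of an output is $\mathcal P_{[a]}={\rm Tr}\,U_{[a]}\rho U_{[a]}^*$. For a Schwartz state, (3) and (9) give

$$\log Z_T=2\sqrt k\int_0^T\langle x\rangle\circ dY-2k\int_0^T\langle x\rangle^2dt-2k\int_0^T{\rm Var}_t\,x\,dt,\tag{25}$$

where $\circ$ denotes the Stratonovich integral. For any other state the same identity holds from $t=1$ onwards, by Lemma 3. Restoring the formal Wiener weight $\exp(-2k\int a^2dt)$, we can write (25) as

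$$\mathcal P_{[a]}=\exp\Big\{-2k\int_0^T[a-\langle x\rangle]^2dt\Big\}\,\exp\Big\{-2k\int_0^T{\rm Var}_t\,x\,dt\Big\}.\tag{26}$$

The first factor compares the output with the conditional mean position. The second is the prefactor, which for the ideal trap is expressed through Mathieu functions. By part (ii) of the theorem, in the anharmonic trap it equals $e^{-\gamma T+o(T)}$ for almost every output.

**Proof of part (ii).** Apply Lemma 3 on $[t-1,t]$. Since

$$({\rm Var}\,x)^j\le\big\langle(x-X(z_*(1)))^{2j}\big\rangle,$$

Lemma 1(a) gives the moment bounds.

Put $\eta_t=\big|\int_t^{t+1}{\rm Var}_s\,x\,ds-\gamma/2k\big|$. Outside $\mathcal B_t$ use Lemma 3 and (18). On $\mathcal B_t$ use the moment bounds and the Cauchy–Schwarz inequality. For large $R$ this gives

$$\mathbb E\big[\eta_{t+\tau+1}\mid\text{output up to }t\big]\le Ce^{-\gamma\tau}+C_\tau R^{-1/2}+C\sqrt{\pi_t}.\tag{27}$$

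Take the mean and use Lemma 6. Letting $t$, then $R$, then $\tau$ tend to infinity proves the convergence in $L^1$.

For integer $t$ in a fixed residue class modulo $\tau+2$, the differences between $\eta_{t+\tau+1}$ and the left side of (27) are martingale differences with bounded second moments. Their averages therefore vanish almost surely. By Lemma 6,

$$\limsup_N\frac1N\sum_{j=1}^N\eta_j\le Ce^{-\gamma\tau}+C_\tau R^{-1/2}.$$

Letting $R$ and then $\tau$ tend to infinity completes the proof of (5). ∎

Let us compare this with the harmonic trap. For $V=0$ and $g=0$, the stationary Gaussian solution [5] has $2k\,{\rm Var}\,x={\rm Im}\sqrt{U+2ik}$, which is close to $k/\sqrt U$ for weak measurement. If a term $gx^4$ is added, with any $g>0$, the long-time value becomes $\sqrt{k/3}$. The limits $T\to\infty$ and $g\to0$ therefore do not commute. The exponent changes from linear in $k$ to a square root, and it no longer depends on the trap stiffness.

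For the barium ion considered in [3], one has $m=2.28\times10^{-25}$ kg and $k\simeq1.7\times10^{10}\ {\rm m^{-2}s^{-1}}$. A quartic term then gives $\gamma\simeq1.6\ {\rm s^{-1}}$ and a root-mean-square conditional width of about $7\ \mu$m.

Three limitations should be stated:

(i) The exponent of the prefactor is exact, but for purification we have proved only that the rate is at least $\gamma$. We have not proved the opposite inequality.

(ii) The theorem keeps $k$ fixed as $T\to\infty$ and does not estimate when the asymptotic regime begins. The figures above illustrate the constants, and are not a prediction for a run of given duration.

(iii) We have assumed perfect detection, no cooling, an infinitely deep trap and no coupling between the axes.

Within this model, the long-time exponent of the output probability depends on the trap only through the degree of its potential.
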